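\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lm}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\title{The Kunze--Stein phenomenon for complex semisimple quantum groups}
\author{Claude}
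\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42, 46L67, 43A15, 46L52}
\keywords{Kunze--Stein phenomenon, semisimple quantum groups, uniformly bounded representations, noncommutative $L^p$-spaces, tempered representations}

\begin{document}

\begin{abstract}
For $G_q$ a complex semisimple quantum group of arbitrary rank and $1<p<2$, we prove that the $L^p$-Fourier transform maps $L^p(G_q)$ boundedly into $C^*_r(G_q)$. This is the Kunze--Stein theorem for $G_q$. The transform involves a power of the Duflo--Moore operator, and we show that its exponent cannot be lowered. In particular the classical inequality, read literally, is false for every $p>1$, although $G_q$ is unimodular. The proof rests on the construction of analytic families of uniformly bounded representations of $G_q$, which we obtain by comparing Clebsch--Gordan coefficients with their crystal limit. In the last part we characterize tempered representations by the integrability of their coefficients.
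\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite center. Convolution by a function of $L^p(G)$ is a bounded operator on $L^2(G)$ for every $1\leq p<2$, whereas on a noncompact amenable group this only happens for $p=1$. This phenomenon was discovered by Kunze and Stein \cite{KS} for $SL(2,\RR)$. It was extended to several families of groups, see \cite{Stein}, and proved in general by Cowling \cite{Cowling}. Equivalently, every coefficient of the regular representation lies in $L^r(G)$ for all $r>2$.

Complex semisimple groups have quantum deformations $G_q$, which go back to Podle\'s and Woronowicz \cite{PW}. Their $L^2$-theory is well understood: the Plancherel formula was found by Buffenoir and Roche \cite{BR} for the quantum Lorentz group, and by Voigt and Yuncken \cite{Plancherel} in general. On the $L^p$ side one has the inequalities which hold on every locally compact quantum group, namely the Hausdorff--Young inequality of Cooney \cite{Cooney} and Caspers \cite{Caspers} and the Young inequality of Liu, Wang and Wu \cite{LWW}. Twisted versions of such inequalities are studied in \cite{Youn,WY}. None of these general results can detect a Kunze--Stein phenomenon. To our knowledge, whether $G_q$ has one had not been decided, even in rank one.

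In this paper we settle the question for all $G_q$. Denote by $\hat f$ the element of the convolution algebra attached to a function $f$ on $G_q$, by $\lambda$ the regular representation, and by $\Theta=K_{2\rho}$ the group-like element which implements the square of the antipode. The Hausdorff--Young inequality says that $\hat f\Theta^{1/p'}$ is $p'$-integrable for the Plancherel trace, where $1/p+1/p'=1$. We prove that it is in fact bounded:
\[
 \|\lambda(\hat f\,\Theta^{1/p'})\|\leq C_p\|f\|_p,\qquad 1<p<2.
\]
More precisely, Theorem \ref{thm:main} bounds its Schatten $p'$-norm uniformly on the unitary principal series, with exponential decay in the discrete parameter. The factor $\Theta^{1/p'}$ disappears in the classical limit, but for $q<1$ it is essential. The inequality fails with any smaller power of $\Theta$, and the regular representation of $G_q$ has a coefficient which lies in no $L^r(G_q)$ with $r<\infty$ (Theorem \ref{thm:false} and Corollary \ref{cor:fourier}).

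The main difficulty is to produce uniformly bounded representations. For quantum groups this notion was discussed in \cite{BDS}, non-unitarizable examples for compact and discrete quantum groups appear in \cite{BY,KY}, and analytic families of completely bounded multipliers on the dual of $SU_q(2)$ were built in \cite{DFY}. What we need is an analytic continuation of the principal series of $G_q$ itself. The classical constructions use singular integrals on a unipotent subgroup, and $G_q$ has no such subgroup. We show instead that, up to two unitaries, the action on the principal series is a diagonal operator between a tensor product and the opposite tensor product. The required bound then follows from the exponential concentration of the Clebsch--Gordan coefficients of $U_q(\mathfrak{sl}_2)$ around Kashiwara's tensor product rule \cite{Kashiwara}. Once these representations are available we use the interpolation method of Kunze and Stein, treating one complex variable at a time as in \cite{Cowling}.

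In the last part we deduce an analogue of the temperedness criterion of Cowling, Haagerup and Howe \cite{CHH}.

Throughout, we assume that $0<q<1$ and that the underlying group is simply connected. All constants may depend on $q$ and on the root system, and we make no attempt to optimize them. Apart from the basic structure of $G_q$ and standard interpolation theory, the only result that we use without proof is the Plancherel theorem of \cite{Plancherel}.

\section{Complex semisimple quantum groups}

We follow the conventions of \cite[Sections 2 and 3]{Plancherel}, and we refer to \cite{VY} for details. In this section we collect the formulas that will be needed.

Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_1,\dots,\alpha_N$, weight lattice $\bP$ and Weyl group $W$, and let $\rho$ be the half-sum of the positive roots. The invariant form is normalized by $(\alpha,\alpha)=2$ for short roots, and we put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The Hopf $*$-algebra $U_q(\mathfrak g)$ has generators $E_i,F_i,K_\nu$. Writing $K_i=K_{\alpha_i}$, we have
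\[
 \hat\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad E_i^*=K_iF_i,\qquad [E_i,F_i]=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
For a dominant weight $\gamma$ we denote by $V(\gamma)$ the irreducible module of highest weight $\gamma$ and by $d_\gamma$ its quantum dimension. By a \emph{module} we always mean an algebraic orthogonal direct sum of such $*$-representations. For $z\in\CC$ we let $\Theta^z$ act on vectors of weight $\varepsilon$ by $q^{z(2\rho,\varepsilon)}$. In each $V(\gamma)$ we fix an orthonormal basis $(e_k)$ of vectors of weights $\varepsilon_k$, and we set $\kappa_k=q^{(2\rho,\varepsilon_k)}$.

\medskip
\paragraph{\textbf{The compact form.}}
The Hopf $*$-algebra $\sA(K_q)$ is spanned by the matrix coefficients $u_{kl}=u^\gamma_{kl}$, where $(X,u_{kl})=\langle e_k,Xe_l\rangle$. We equip it with the inner product $\langle a,b\rangle=\phi(a^*b)$ given by the Haar state. The matrices $(u_{kl})$ are unitary, with $S(u_{kl})=u_{lk}^*$ and $S^2(u_{kl})=\kappa_k^{-1}\kappa_lu_{kl}$. Hence
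\begin{equation}\label{eq:orth}
 \sum_r\kappa_r\,u_{lr}^*u_{l'r}=\kappa_l\,\delta_{ll'},\qquad
 \sum_l\kappa_l^{-1}u_{lr}u_{lr'}^*=\kappa_r^{-1}\delta_{rr'}.
\end{equation}
The right regular action $X\hit a=a_{(1)}(X,a_{(2)})$ turns $\sA(K_q)$ into a module. Since the pairing is a skew-pairing, we have
\begin{equation}\label{eq:leibniz}
 X\hit(ab)=(X_{(2)}\hit a)(X_{(1)}\hit b).
\end{equation}
The convolution algebra of $K_q$ is the algebraic direct sum $\sD(K_q)=\bigoplus_\gamma\End V(\gamma)$. We write $\omega^\gamma_{kl}$ for its matrix units and $P_0$ for the projection corresponding to $\gamma=0$.

\medskip
\paragraph{\textbf{The Drinfeld double.}}
The quantum group $G_q$ is given by the $*$-algebra $\sA(G_q)=\sA(K_q)\otimes\sD(K_q)$, with the left and right invariant functional
\[
 \phi_G(a\otimes x)=\phi(a)\sum_\gamma d_\gamma\Tr_{V(\gamma)}(\Theta^{-1}x).
\]
Its convolution algebra $\sD(G_q)$ is spanned by the products $yb$ with $y\in\sD(K_q)$ and $b\in\sA(K_q)$, subject to the relations
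\begin{equation}\label{eq:double}
 b\,y=(y_{(1)},b_{(1)})\;y_{(2)}b_{(2)}\;(\hat S(y_{(3)}),b_{(3)}).
\end{equation}
The elements $\Theta^z$ are multipliers of $\sD(G_q)$, and \eqref{eq:double} gives
\begin{equation}\label{eq:theta}
 \Theta^zu_{kl}\Theta^{-z}=(\kappa_l/\kappa_k)^z\,u_{kl}.
\end{equation}
Thus conjugation by $\Theta$ is the square of the antipode of $\sD(G_q)$.

The skew-pairing of $\sD(G_q)$ with $\sA(G_q)$ is $(yb,a\otimes x)=(y,a)(x,S^{-1}(b))$. The Fourier transform is the linear isomorphism $f\mapsto\hat f$ from $\sA(G_q)$ onto $\sD(G_q)$ defined by $(\hat f,h)=\phi_G(hf)$. Explicitly, it is the finite sum
\begin{equation}\label{eq:fourier}
 \hat f=\sum\phi_G\big((u^\delta_{mn}\otimes\omega^\gamma_{kl})f\big)\;\omega^\delta_{mn}\,S(u^\gamma_{kl}).
\end{equation}
Convolution is defined by $\widehat{f*g}=\hat f\hat g$, and the regular representation on $L^2(G_q)$ by $\lambda(\hat f)g=f*g$.

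\medskip
\paragraph{\textbf{The $L^p$-spaces.}}
For a finite set $F$ of dominant weights we put
\[
 \sA_F=\sA(K_q)\otimes\bigoplus_{\gamma\in F}\End V(\gamma),\qquad
 \sM_F=L^\infty(K_q)\otimes\bigoplus_{\gamma\in F}\End V(\gamma).
\]
On the von Neumann algebra $\sM_F$ the functional $\phi_G$ is finite, normal and faithful, with total mass $\sum_{\gamma\in F}d_\gamma^2$. Let $D$ be its density. For $f\in\sA_F$ we set
\[
 \|f\|_p=\|fD^{1/p}\|_{L^p(\sM_F)}.
\]
This does not depend on $F$, and $L^p(G_q)$ is the completion of $\sA(G_q)$ for this norm. In particular $\|f\|_1$ is the norm of the functional $\phi_G(\,\cdot\,f)$, and $\|f\|_2^2=\phi_G(f^*f)$.

By \cite{Kosaki}, with these embeddings the spaces $L^p(\sM_F)$ form a decreasing complex interpolation scale. The subspace $\sA_F$ is dense in $L^2(\sM_F)$, hence in $L^p(\sM_F)$ for $1\leq p\leq2$. We will always interpolate on $\sM_F$, with constants independent of $F$.

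\begin{rmk}
One can also consider the norms $\|f\|_{p,\beta}=\|D^{\beta/p}fD^{(1-\beta)/p}\|_{L^p(\sM_F)}$ for $0\leq\beta\leq1$. Our choice $\beta=0$ is the one that Caspers \cite{Caspers} singled out for the $L^p$-Fourier transform. The other values will only appear in Section \ref{sec:twist}.
\end{rmk}

\paragraph{\textbf{The principal series.}}
For $t\in(\CC^\times)^N$ and $\varepsilon\in\bP$ we write $t^\varepsilon=\prod_it_i^{(\alpha_i^\vee,\varepsilon)}$, and we let $t$ act on vectors of weight $\varepsilon$ by this scalar. For $\mu\in\bP$, let $\Gamma_\mu\subset\sA(K_q)$ be the subspace of weight $\mu$ for the action $\hit$, and let $\sH_\mu$ be its completion. The principal series representation $\pi_{\mu,t}$ of $\sD(G_q)$ on $\Gamma_\mu$ is defined by
\begin{equation}\label{eq:principal}
 \pi_{\mu,t}(y)\xi=(\hat S(y),\xi_{(1)})\,\xi_{(2)},\qquad
 \pi_{\mu,t}(u_{kl})\xi=\sum_r\kappa_r\,t^{\varepsilon_r}\,u_{kr}\,\xi\,u_{lr}^*,
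\end{equation}
for $y\in\sD(K_q)$. In \cite{Plancherel} this is the representation with parameters $\mu$ and $\sum_iz_i\alpha_i$, where $t_i=q_i^{z_i}$. It is a $*$-representation when $t\in\TT^N$.

The action of $\sD(K_q)$ does not depend on $t$, it commutes with $\hit$, and its isotypic components are finite dimensional. For a given $x\in\sD(G_q)$ the operators $\pi_{\mu,t}(x)$ involve only a fixed finite set of these components. We write $\|\cdot\|_{S_r}$ for the Schatten norms and $dt$ for the normalized Haar measure of a torus.

The following is the Plancherel theorem of Voigt and Yuncken \cite[Sections 5 and 7]{Plancherel}.

\begin{thm}\label{thm:plancherel}
For all $f\in\sA(G_q)$ we have
\[
 \|f\|_2^2=\sum_{\mu\in\bP}\int_{\TT^N}\|\pi_{\mu,t}(\hat f\Theta^{1/2})\|_{S_2}^2\;m_\mu(t)\,dt,
\]
where
\[
 m_\mu(t)=\frac1{|W|}\prod_{\alpha>0}\big|q^{(\alpha,\mu)/2}\,t^\alpha-q^{-(\alpha,\mu)/2}\big|^2.
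\]
Moreover $\|\lambda(x)\|=\sup\{\|\pi_{\mu,t}(x)\|:\mu\in\bP,\ t\in\TT^N\}$ for all $x\in\sD(G_q)$.
\end{thm}

\section{Uniformly bounded representations}

Fix a simple root $\alpha_i$ and let $U_i\cong U_{q_i}(\mathfrak{sl}_2)$ be the Hopf $*$-subalgebra generated by $E_i,F_i,K_i^{\pm1}$. On any module we denote by $L_i$ the operator which acts by the scalar $j$ on each irreducible $U_i$-submodule of spin $j$, that is, of dimension $2j+1$. It is symmetric and preserves the weight spaces.

In particular the action $\hit$ gives an operator $L_i$ on $\Gamma_\mu$, which commutes with $\sD(K_q)$. Its eigenvalues lie in $\frac12(\alpha_i^\vee,\mu)+\ZZ$, so conjugation by $t_i^{L_i}$ does not depend on the choice of a logarithm of $t_i$.

\begin{defin}
For $\mu\in\bP$ and $t\in(\CC^\times)^N$ we define a representation of $\sD(G_q)$ on $\Gamma_\mu$ by
\[
 \pi^i_{\mu,t}(x)=t_i^{L_i}\,\pi_{\mu,t}(x)\,t_i^{-L_i}.
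\]
\end{defin}

For fixed $x$ this is a Laurent polynomial in $t$. One can think of it as the principal series acting on a Sobolev space, where the regularity is measured in the direction of $\alpha_i$ only.

\begin{prop}\label{prop:ub}
Let $-1<s<1$. There is a constant $C_s$ with the following property. If $|t_i|=q_i^s$ and $|t_k|=1$ for $k\neq i$, then
\[
 \|\pi^i_{\mu,t}(\hat f)\|\leq C_s\,q^{-|s(\alpha_i,\mu)|}\,\|f\|_1
\]
for all $\mu\in\bP$ and $f\in\sA(G_q)$.
\end{prop}

The proof requires three lemmas. The first two only concern $U_i$, and in their statements and proofs we write $q$ for $q_i$.

Let $V_j$ be the irreducible $U_i$-module of spin $j$. We use the generators $k=K_i^{1/2}$ and $e=q^{1/2}(q^{-1}-q)E_ik^{-1}$, which satisfy $\hat\Delta(e)=e\otimes k+k^{-1}\otimes e$. There is an orthonormal basis $(v_a)_{-j\leq a\leq j}$ of $V_j$ in which
\[
 kv_a=q^av_a,\qquad ev_a=q^{-j}c_j(a)\,v_{a+1},\qquad
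 c_j(a)=\sqrt{(1-q^{2(j-a)})(1-q^{2(j+a+1)})}.
\]
We note that $0\leq c_j(a)\leq1$ and that
\begin{equation}\label{eq:product}
 \prod_{a=-j}^{j-1}c_j(a)=\prod_{n=1}^{2j}(1-q^{2n})\geq\Pi,\qquad\text{where }\ \Pi=\prod_{n\geq1}(1-q^{2n})>0.
\end{equation}

Let $H_M\subset V_j\otimes V_{j'}$ be the span of the vectors $v_a\otimes v_b$ with $a+b=M$, and assume that it is nonzero. To such a vector we attach the number
\[
 \ell(a)=\max(j-b,\,j'+a)=a+\max(j-M,\,j').
\]
This is the spin assigned to it by the tensor product rule for crystals. We have $\ell(a)\geq|M|$. The numbers $\ell(a)$ are consecutive, there are $\dim H_M$ of them, and the largest is $j+j'$. They are therefore exactly the spins which occur in $H_M$.

\begin{lm}\label{lm:cg}
Let $w=\sum_ax_a\,v_a\otimes v_{M-a}$ be a unit vector of spin $l$ in $H_M$. Then
\[
 |x_a|\leq2\,\Pi^{-1}\big(1+|l-\ell(a)|\big)\,q^{|l-\ell(a)|}.
\]
\end{lm}

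\begin{proof}
We write $b=M-a$. We have
\begin{align*}
 \hat\Delta(e)(v_a\otimes v_b)&=q^{b-j}c_j(a)\,v_{a+1}\otimes v_b+q^{-j'-a}c_{j'}(b)\,v_a\otimes v_{b+1},\\
 \hat\Delta(e^*)(v_a\otimes v_b)&=q^{b-j}c_j(a-1)\,v_{a-1}\otimes v_b+q^{-j'-a}c_{j'}(b-1)\,v_a\otimes v_{b-1}.
\end{align*}

Suppose first that $l>\ell(a)$. The vector $\hat\Delta(e)(v_a\otimes v_b)$ has norm at most $2q^{-\ell(a)}$, and its component of spin $l$ has norm $|x_a|\,q^{-l}c_l(M)$. Since $l\geq|M|+1$ we have $c_l(M)\geq1-q^2\geq\Pi$, and the estimate follows.

Suppose now that $l\leq\ell(a)$, and let $a_0$ be the index with $\ell(a_0)=l$. The vectors $\hat\Delta(e)w$ and $\hat\Delta(e^*)w$ have norm at most $q^{-l}$. For $a>a_0$, the coefficient of $v_a\otimes v_{b+1}$ in the first and the coefficient of $v_{a-1}\otimes v_b$ in the second give
\begin{align*}
 \big|q^{-j'-a}c_{j'}(b)\,x_a+q^{b-j+1}c_j(a-1)\,x_{a-1}\big|&\leq q^{-l},\\
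 \big|q^{b-j}c_j(a-1)\,x_a+q^{-j'-a+1}c_{j'}(b)\,x_{a-1}\big|&\leq q^{-l}.
\end{align*}
If $j'\geq j-M$, then $\ell(a)=j'+a$ for all $a$; we use the first inequality and put $g_a=c_{j'}(M-a)$. Otherwise $\ell(a)=j-b$ for all $a$; we use the second one and put $g_a=c_j(a-1)$. In both cases, multiplying by $q^{\ell(a)}$, we obtain
\[
 g_a|x_a|\leq q\,|x_{a-1}|+q^{a-a_0}.
\]
Hence the numbers $y_n=q^{-n}|x_{a_0+n}|$ satisfy $y_0\leq1$ and $y_n\leq g_{a_0+n}^{-1}(y_{n-1}+1)$. The $g_a$ are distinct factors of a product of the form \eqref{eq:product}, so by induction
\[
 y_n\leq\frac{n+1}{g_{a_0+1}\cdots g_{a_0+n}}\leq\frac{n+1}{\Pi}.\qedhere
\]
\end{proof}

The space $V_j\otimes V_{j'}$ carries two $*$-representations of $U_i$, given by $\hat\Delta$ and by the opposite coproduct $\hat\Delta^{\op}$. We denote by $L$ and $L^{\op}$ the corresponding spin operators. Both preserve $H_M$.

\begin{lm}\label{lm:sobolev}
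Let $-1<s<1$ and let $T$ be an operator on $V_j$ such that $Tv_a=\tau_av_a$ with $|\tau_a|=q^{2sa}$. Then on $H_M$ we have
\[
 \big\|\big(q^{sL^{\op}}(T\otimes1)\,q^{-sL}\big)^{\pm1}\big\|\leq C_s\,q^{-2|sM|},
\]
where $C_s$ does not depend on $j$, $j'$, $M$ or $T$.
\end{lm}

\begin{proof}
We regard $\ell$ as a diagonal operator on $H_M$. Consider the matrix of $q^{\pm sL}q^{\mp s\ell}$ from the basis $(v_a\otimes v_{M-a})$ to an orthonormal eigenbasis of $L$. By Lemma \ref{lm:cg} and the Schur test, its norm is at most
\[
 C_s'=2\,\Pi^{-1}\sum_{n\in\ZZ}(1+|n|)\,q^{(1-|s|)|n|}.
\]
Taking adjoints, we see that both $q^{sL}q^{-s\ell}$ and its inverse have norm at most $C_s'$. Exchanging the two factors, the same is true of $q^{sL^{\op}}q^{-s\ell^{\op}}$, where
\[
 \ell^{\op}(a)=\max(j'-a,\,j+b)=-a+\max(j+M,\,j').
\]
Now $|\ell(a)-\ell^{\op}(a)-2a|\leq2|M|$. Therefore the diagonal operator $q^{s\ell^{\op}}(T\otimes1)q^{-s\ell}$ and its inverse have norm at most $q^{-2|sM|}$. The lemma follows with $C_s=(C'_s)^2$.
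\end{proof}

We return to $G_q$. Let $V=V(\gamma)$. We consider the operator $Y_t$ on $V\otimes\sA(K_q)$ whose restriction to $V\otimes\Gamma_\mu$ is $\sum_{k,l}\omega_{kl}\otimes\pi_{\mu,t}(u_{kl})$.

\begin{lm}\label{lm:factor}
There are isometric bijections $A$ and $B$ of $V\otimes\sA(K_q)$, independent of $t$, such that $Y_t=A(t\otimes1)B$ and such that, for all $X\in U_q(\mathfrak g)$,
\[
 (1\otimes X)A=A\,\hat\Delta^{\op}(X),\qquad B(1\otimes X)=\hat\Delta(X)B.
\]
Here $U_q(\mathfrak g)$ acts on the second leg by $\hit$.
\end{lm}

\begin{proof}
We set
\[
 A(e_r\otimes\xi)=\sum_ke_k\otimes u_{kr}\xi,\qquad
 B(e_l\otimes\xi)=\sum_r\kappa_r\,e_r\otimes\xi u_{lr}^*.
\]
The factorization is then a restatement of \eqref{eq:principal}. The map $A$ is an isometric bijection because the matrix $(u_{kr})$ is unitary. The same holds for $Y_1$, since the $\pi_{\mu,1}$ are $*$-representations, and hence for $B=A^{-1}Y_1$. By \eqref{eq:orth} we have
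\[
 B^{-1}(e_r\otimes\xi)=\sum_l\kappa_l^{-1}e_l\otimes\xi u_{lr}.
\]
Using \eqref{eq:leibniz} and $X\hit u_{kr}=\sum_{r'}u_{kr'}\langle e_{r'},Xe_r\rangle$, we get
\begin{align*}
 (1\otimes X)A(e_r\otimes\xi)&=A\big(X_{(2)}e_r\otimes(X_{(1)}\hit\xi)\big),\\
 (1\otimes X)B^{-1}(e_r\otimes\xi)&=B^{-1}\big(X_{(1)}e_r\otimes(X_{(2)}\hit\xi)\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ub}]
By Lemma \ref{lm:factor}, both $A^{-1}$ and $B$ map $V\otimes\Gamma_\mu$ onto the subspace of total weight $\mu$ in $V\otimes\sA(K_q)$, and
\[
 (1\otimes q_i^{sL_i})\,Y_t\,(1\otimes q_i^{-sL_i})=A\;q_i^{sL^{\op}}(t\otimes1)\,q_i^{-sL}\;B.
\]
We decompose $V$ and $\sA(K_q)$ into orthogonal sums of irreducible $U_i$-modules spanned by weight vectors. The subspace of total weight $\mu$ is then an orthogonal sum of spaces $H_M\subset V_j\otimes V_{j'}$ with $2M=(\alpha_i^\vee,\mu)$. On each $V_j\subset V$ the element $t$ acts diagonally, with an eigenvalue of modulus $q_i^{2sa}$ on $v_a$. So Lemma \ref{lm:sobolev} applies to each summand.

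Since $t_i^{L_i}$ and $q_i^{sL_i}$ differ by a unitary, it follows that the operator
\[
 Z^\gamma=\sum_{k,l}\omega^\gamma_{kl}\otimes\pi^i_{\mu,t}(S(u^\gamma_{kl}))
 =(1\otimes t_i^{L_i})\,Y_t^{-1}\,(1\otimes t_i^{-L_i})
\]
on $V(\gamma)\otimes\Gamma_\mu$ has norm at most $C_sq^{-|s(\alpha_i,\mu)|}$, whatever $\gamma$ is.

Let $f\in\sA_F$ and $Z=\bigoplus_{\gamma\in F}Z^\gamma$. The restriction of $\pi^i_{\mu,t}$ to $\sD(K_q)$ coincides with that of $\pi_{\mu,1}$, so $U=\sum u^\delta_{mn}\otimes\pi^i_{\mu,t}(\omega^\delta_{mn})$ is a unitary in $L^\infty(K_q)\,\bar\otimes\,B(\sH_\mu)$. Formula \eqref{eq:fourier} reads
\[
 \pi^i_{\mu,t}(\hat f)=\big(\phi_G(\,\cdot\,f)\otimes\id\big)(U_{13}Z_{23}),
\]
and this slice has norm at most $\|f\|_1\|Z\|$.
\end{proof}

\begin{rmk}\label{rmk:spherical}
These representations are in general not similar to unitary ones. Let $\chi_\gamma(t)=\sum_rt^{\varepsilon_r}$ be the character of $V(\gamma)$. The orthogonality relation $\phi(u_{kr}u_{lr}^*)=\delta_{kl}\kappa_r^{-1}/d_\gamma$ shows that $P_0u^\gamma_{kl}P_0$ acts on the vector $1\in\Gamma_0$ by $\delta_{kl}\chi_\gamma(t)/d_\gamma$. An invariant inner product for $\pi_{0,t}$ would thus force $\chi_\gamma(t^{-1})=\chi_\gamma(\bar t)$ for all $\gamma$, that is, $t^{-1}\in W\bar t$. For $s\neq0$ this is impossible as soon as the unitary part of $t$ has trivial stabilizer in $W$.
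\end{rmk}

\section{The Kunze--Stein inequality}

For $\mu\in\bP$ we write $|\mu|=\sum_{\alpha>0}|(\alpha,\mu)|$. This section is devoted to the following result.

\begin{thm}\label{thm:main}
Let $1<p<2$. There are constants $C_p$ and $\epsilon>0$ such that
\[
 \|\pi_{\mu,t}(\hat f\Theta^{1/p'})\|_{S_{p'}}\leq C_p\,q^{\epsilon|\mu|}\,\|f\|_p
\]
for all $f\in\sA(G_q)$, $\mu\in\bP$ and $t\in\TT^N$. In particular
\begin{equation}\label{eq:KS}
 \|\lambda(\hat f\Theta^{1/p'})\|\leq C_p\|f\|_p,
\end{equation}
and $f\mapsto\lambda(\hat f\Theta^{1/p'})$ extends to a bounded map from $L^p(G_q)$ to $C^*_r(G_q)$.
\end{thm}

The Plancherel theorem gives such a bound on average over $t$, and only after multiplication by the Weyl denominator. We are going to remove the $N$ integrations one by one, together with the corresponding factors of this denominator. For $0\leq n\leq N$ we put
\[
 w_n(t)=\prod_{\substack{\alpha>0\\ \alpha\perp\alpha_1,\dots,\alpha_n}}(1-t^\alpha).
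\]
This Laurent polynomial depends only on $t_{n+1},\dots,t_N$, and $w_N=1$.

\begin{defin}
Let $1<p\leq2$ and $0\leq n\leq N$. We say that $\mathrm{H}(n,p)$ holds if there are constants $C$ and $\epsilon>0$ such that
\[
 \Big(\int_{\TT^{N-n}}\big\|w_n(t)\,\pi_{\mu,t}(\hat f\Theta^{1/p'})\big\|_{S_{p'}}^{p'}\,dt_{n+1}\cdots dt_N\Big)^{1/p'}\leq C\,q^{\epsilon|\mu|}\,\|f\|_p
\]
for all $f\in\sA(G_q)$, $\mu\in\bP$ and $t_1,\dots,t_n\in\TT$.
\end{defin}

\begin{lm}\label{lm:base}
The property $\mathrm{H}(0,2)$ holds.
\end{lm}

\begin{proof}
For $m\in\ZZ$ and $\zeta\in\TT$ we have
\[
 |q^{m/2}\zeta-q^{-m/2}|^2=(q^{m/2}-q^{-m/2})^2+|1-\zeta|^2\geq\tfrac14(1-q)^2\,q^{-|m|}\,|1-\zeta|^2.
\]
Hence $m_\mu(t)\geq c\,q^{-|\mu|}|w_0(t)|^2$ for some $c>0$. Keeping a single term of the sum in Theorem \ref{thm:plancherel}, we obtain the claim with $\epsilon=1/2$.
\end{proof}

\begin{lm}\label{lm:step}
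Let $1\leq n\leq N$ and $1<p<p_0\leq2$. Then $\mathrm{H}(n-1,p_0)$ implies $\mathrm{H}(n,p)$.
\end{lm}

\begin{proof}
Let $\epsilon_0$ be the exponent in $\mathrm{H}(n-1,p_0)$. We define $\theta\in(0,1)$ by $1/p=(1-\theta)/p_0+\theta$, so that $1/p'=(1-\theta)/p_0'$. We put $\epsilon=(1-\theta)\epsilon_0/2$ and choose $s\in(0,1)$ with $\theta s\leq\epsilon$. We fix $\mu$ and $t_1,\dots,t_{n-1}\in\TT$. The constants below will not depend on them.

We first obtain an estimate off the unit circle. Fix a sign $\pm$ and a finite set $F$. Let $Q$ be the projection of $\Gamma_\mu$ onto a finite sum of isotypic components for $\sD(K_q)$. It has finite rank and commutes with $L_n$ and with the action of $\Theta$. For $z\in\CC$, let $t[z]$ be obtained from $t$ by multiplying $t_n$ by $q_n^{\pm sz}$. For $f\in\sA_F$ we define a matrix valued function of $(t_n,\dots,t_N)\in\TT^{N-n+1}$ by
\[
 (T_zf)(t_n,\dots,t_N)=w_{n-1}(t[z])\;Q\,\pi^n_{\mu,t[z]}(\hat f)\,Q\;\Theta^{(1-z)/p_0'}.
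\]
By \eqref{eq:fourier}, the entries of $Q\pi^n_{\mu,t}(\hat f)Q$ have the form $\phi_G(h(t)f)$, where $h$ is a Laurent polynomial with coefficients in $\sA_F$. So $T_z$ extends to an entire family of bounded operators from $L^1(\sM_F)$ to the continuous matrix valued functions, which is bounded on the strip $0\leq\operatorname{Re}z\leq1$.

If $\operatorname{Re}z=0$, then $t\mapsto t[z]$ is a rotation of the variable $t_n$, and the operators $t[z]_n^{L_n}$ and $\Theta^{-z/p_0'}$ are unitary. The hypothesis therefore gives
\[
 \|T_zf\|_{L^{p_0'}(\TT^{N-n+1};S_{p_0'})}\leq C\,q^{\epsilon_0|\mu|}\,\|f\|_{p_0}.
\]
If $\operatorname{Re}z=1$, then $\Theta^{(1-z)/p_0'}$ is unitary and $w_{n-1}(t[z])$ is bounded. Proposition \ref{prop:ub} gives
\[
 \|T_zf\|_{L^\infty(\TT^{N-n+1};S_\infty)}\leq C\,q^{-s|\mu|}\,\|f\|_1.
\]
We apply Stein's interpolation theorem for analytic families, see \cite{CJ}. Since $(1-\theta)\epsilon_0-\theta s\geq\epsilon$, it yields
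\begin{equation}\label{eq:stein}
 \|T_\theta f\|_{L^{p'}(\TT^{N-n+1};S_{p'})}\leq C\,q^{\epsilon|\mu|}\,\|f\|_p,
\end{equation}
for both signs, with $C$ independent of $F$ and $Q$.

Now we fix $f$, and we take $Q$ so large that it can be omitted from $T_\theta f$. Let $\mathcal X=L^{p'}(\TT^{N-n};S_{p'})$. Consider the $\mathcal X$-valued Laurent polynomial
\[
 \Psi(t_n)=\Big[(t_{n+1},\dots,t_N)\mapsto w_n(t)\,\pi^n_{\mu,t}(\hat f\Theta^{1/p'})\Big],\qquad t_n\in\CC^\times.
\]
The quotient $w_{n-1}/w_n$ is a product of factors $1-t^\alpha$ with $(\alpha,\alpha_n)\neq0$. On the two circles $|t_n|=q_n^{\pm s\theta}$ we have $|t^\alpha|=q^{\pm s\theta(\alpha,\alpha_n)}\neq1$ for these roots, so the quotient is bounded below there. By \eqref{eq:stein} and H\"older's inequality we get
\[
 \int_\TT\|\Psi(q_n^{\pm s\theta}\zeta)\|_{\mathcal X}\,d\zeta\leq C\,q^{\epsilon|\mu|}\,\|f\|_p.
\]
Cauchy's formula on the annulus bounded by these circles now gives $\|\Psi(t_n)\|_{\mathcal X}\leq Cq^{\epsilon|\mu|}\|f\|_p$ for every $t_n\in\TT$. For such $t_n$ the representations $\pi^n_{\mu,t}$ and $\pi_{\mu,t}$ are unitarily equivalent, so this is $\mathrm{H}(n,p)$.
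\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We choose exponents $2=p_0>p_1>\dots>p_N=p$. By Lemmas \ref{lm:base} and \ref{lm:step}, the property $\mathrm{H}(n,p_n)$ holds for every $n$. The first assertion is $\mathrm{H}(N,p)$. The others follow from the last statement of Theorem \ref{thm:plancherel}, since $\hat f\Theta^{1/p'}$ belongs to $\sD(G_q)$.
\end{proof}

We can now state the result as a convolution inequality. For $f,g\in\sA(G_q)$, let $f*_pg$ be the element with Fourier transform $\hat f\,\Theta^{1/p'}\hat g$.

\begin{cor}
Let $1\leq p<r\leq2$. There is a constant $C$ such that $\|f*_pg\|_r\leq C\|f\|_p\|g\|_r$ for all $f,g\in\sA(G_q)$.
\end{cor}

\begin{proof}
For $r=2$ this is \eqref{eq:KS}, the case $p=1$ being standard. For $r<2$ we put $\theta=2/r'$ and define $p_0\in[1,2)$ by $\theta/p_0'=1/p'$. Consider the bilinear maps which send $(f,g)$ to the element with Fourier transform $\hat f\Theta^{z/p_0'}\hat g$. For $\operatorname{Re}z=1$ they are uniformly bounded from $L^{p_0}\times L^2$ to $L^2$, by the first case. For real $y$, the functional $\Theta^{iy}\hat g$ is the composition of $\hat g$ with a torus translation of $\sA(K_q)$, which is a $*$-automorphism preserving the Haar state. So for $\operatorname{Re}z=0$ the maps are contractive from $L^1\times L^1$ to $L^1$. Interpolation at $z=\theta$ gives the result.
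\end{proof}

\begin{rmk}
As in the classical case, \eqref{eq:KS} fails for $p=2$. By Remark \ref{rmk:spherical}, it would say that the uniform norm of a $W$-invariant trigonometric polynomial is dominated by its norm in $L^2(m_0\,dt)$.
\end{rmk}

\section{Comparison with the classical statement}\label{sec:twist}

Since $G_q$ is unimodular, one might expect \eqref{eq:KS} to hold without the factor $\Theta^{1/p'}$, possibly for another choice of the parameter $\beta$. This is not the case.

\begin{thm}\label{thm:false}
Let $1<p<\infty$, $0\leq\beta\leq1$ and $a,b\in\RR$. Suppose that there is a constant $C$ such that
\[
 \|\lambda(\Theta^a\hat f\Theta^b)\|\leq C\|f\|_{p,\beta}
\]
for all $f\in\sA(G_q)$. Then $b\geq1/p'$. In particular, no inequality $\|f*g\|_2\leq C\|f\|_{p,\beta}\|g\|_2$ holds on $G_q$.
\end{thm}

This follows immediately from the next lemma.

\begin{lm}\label{lm:example}
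There are elements $f_n\in\sA(G_q)$, numbers $R_n\to\infty$ and a constant $C$ such that
\[
 \|f_n\|_{p,\beta}\leq C\,R_n^{1/p},\qquad\|\lambda(\Theta^a\hat f_n\Theta^b)\|\geq R_n^{1-b},
\]
for all $1\leq p<\infty$, $0\leq\beta\leq1$ and $a,b\in\RR$.
\end{lm}

\begin{proof}
Let $\gamma=n\rho$. Let $e_k$ be the lowest and $e_l$ the highest weight vector of $V(\gamma)$. We set
\[
 f_n=1\otimes\omega^\gamma_{kl},\qquad R_n=\kappa_k/\kappa_l=q^{-4n(\rho,\rho)}.
\]
Weyl's formula for the quantum dimension gives $\kappa_k\leq d_\gamma\leq C\kappa_k$, with $C=\prod_{\alpha>0}(1-q^{2(\rho,\alpha)})^{-1}$. On the block $\End V(\gamma)$ the density of $\phi_G$ is $d_\gamma\Theta^{-1}$. Hence
\[
 \|f_n\|_{p,\beta}=(d_\gamma/\kappa_k)^{\beta/p}(d_\gamma/\kappa_l)^{(1-\beta)/p}\leq C\,R_n^{1/p},\qquad\|f_n\|_2\geq R_n^{1/2}.
\]
By \eqref{eq:fourier} we have $\hat f_n=d_\gamma\kappa_l^{-1}P_0\,u_{kl}^*$. Since $\Theta^aP_0=P_0=P_0\Theta^b$, relation \eqref{eq:theta} gives
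\[
 \Theta^a\hat f_n\Theta^b=R_n^{-b}\hat f_n.
\]

The range of $\pi_{\mu,t}(\hat f_n)$ consists of $K_q$-invariant vectors. So this operator vanishes for $\mu\neq0$, and it has rank at most one for $\mu=0$. As $m_0\,dt$ is a probability measure, Theorem \ref{thm:plancherel} gives $\|f_n\|_2\leq\|\lambda(\hat f_n\Theta^{1/2})\|$. Therefore
\[
 \|\lambda(\Theta^a\hat f_n\Theta^b)\|=R_n^{1/2-b}\,\|\lambda(\hat f_n\Theta^{1/2})\|\geq R_n^{1-b}.\qedhere
\]
\end{proof}

Conjugation by powers of $\Theta$ is the analytic continuation of the scaling group of $\sD(G_q)$. We can determine exactly which of these conjugations preserve the Kunze--Stein inequality.

\begin{prop}
Let $1<p<2$ and $\sigma\in\RR$. The map
\[
 \Phi_\sigma(f)=\lambda(\Theta^{-\sigma}\hat f\,\Theta^{1/p'+\sigma})
\]
is bounded from $L^p(G_q)$ to $C^*_r(G_q)$ if and only if $0\leq\sigma\leq\frac1p-\frac12$.
\end{prop}

\begin{proof}
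We define an antilinear involution $J$ of $\sA(G_q)$ by $\widehat{Jf}=\Theta^{1/2}(\hat f)^*\Theta^{-1/2}$. By \eqref{eq:double} it preserves $\sA_F$ when $F$ is stable under duality. By Theorem \ref{thm:plancherel} it is isometric for $\|\cdot\|_2$.

Let $S_G$ be the antipode of $\sA(G_q)$. Its square is diagonalizable with positive eigenvalues, and $R_G=S_G\circ(S_G^2)^{-1/2}$ is the unitary antipode. For $x\in\sD(G_q)$ and $h\in\sA(G_q)$ we have $(\Theta x\Theta^{-1},h)=(x,S_G^{-2}(h))$ and $(x^*,h)=\overline{(x,S_G(h)^*)}$. Hence
\[
 (\widehat{Jf},h)=\overline{(\hat f,R_G(h)^*)},
\]
and $J$ is isometric for $\|\cdot\|_1$ as well. By interpolation it is isometric for $\|\cdot\|_p$.

Put $\sigma_0=\frac1p-\frac12$. From the definitions we have $\Phi_\sigma(Jf)^*=\Phi_{\sigma_0-\sigma}(f)$, so the set of $\sigma$ for which $\Phi_\sigma$ is bounded is stable under $\sigma\mapsto\sigma_0-\sigma$. It contains $0$ by Theorem \ref{thm:main}, and it contains no negative number by Theorem \ref{thm:false}. Finally it is an interval, by the three lines theorem applied to $z\mapsto\Phi_z(f)$, whose norm only depends on $\operatorname{Re}z$.
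\end{proof}

\section{Coefficients of tempered representations}

We now translate these results into properties of matrix coefficients. Let $\pi$ be a unitary representation of $G_q$, that is, a nondegenerate $*$-representation of $\sD(G_q)$ on a Hilbert space $\sH$. It is \emph{tempered} if $\|\pi(x)\|\leq\|\lambda(x)\|$ for all $x\in\sD(G_q)$. A vector is \emph{$K_q$-finite} if it belongs to the dense subspace $\pi(\sD(K_q))\sH$. The multipliers $\Theta^z$ act on this subspace.

\begin{defin}
Let $\xi,\eta\in\sH$ and $2<r<\infty$. We say that the coefficient $c_{\eta,\xi}$ belongs to $L^r(G_q)$ if the functional $f\mapsto\langle\eta,\pi(\hat f)\xi\rangle$ on $\sA(G_q)$ is bounded for $\|\cdot\|_{r'}$. We then denote its norm by $\|c_{\eta,\xi}\|_r$.
\end{defin}

\begin{cor}\label{cor:fourier}
The regular representation of $G_q$ has a coefficient which belongs to none of the spaces $L^r(G_q)$, $2<r<\infty$. This remains true, with the same coefficient, if $\|\cdot\|_{r'}$ is replaced by $\|\cdot\|_{r',\beta}$ for any $0\leq\beta\leq1$.
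\end{cor}

\begin{proof}
With the notation of Lemma \ref{lm:example}, the operators $R_n^{-1}(\log R_n)\lambda(\hat f_n)$ are not bounded in norm. By the uniform boundedness principle there are vectors $\xi,\eta$ such that $|\langle\eta,\lambda(\hat f_n)\xi\rangle|\geq R_n/\log R_n$ for infinitely many $n$. On the other hand $\|f_n\|_{r',\beta}\leq CR_n^{1/r'}$.
\end{proof}

Thus integrability of the coefficients requires some regularity of the vectors with respect to $\Theta$. With this proviso it characterizes tempered representations.

\begin{cor}
For a unitary representation $\pi$ of $G_q$ the following are equivalent.
\begin{enumerate}
 \item The representation $\pi$ is tempered.
 \item For every $2<r<\infty$ there is a constant $C$ such that $\|c_{\eta,\xi}\|_r\leq C\,\|\eta\|\,\|\Theta^{-1/r}\xi\|$ for all $\eta\in\sH$ and all $K_q$-finite $\xi\in\sH$.
 \item For every $2<r<\infty$, the vectors $\xi$ such that $c_{\xi,\xi}$ belongs to $L^r(G_q)$ are dense in $\sH$.
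\end{enumerate}
\end{cor}

\begin{proof}
For $K_q$-finite $\xi$ we have $\pi(\hat f)\xi=\pi(\hat f\Theta^{1/r})\,\Theta^{-1/r}\xi$. So (1) implies (2), by \eqref{eq:KS} with $p=r'$. It is clear that (2) implies (3).

Assume (3) and let $x\in\sD(G_q)$. Let $f_n$ be defined by $\hat f_n=(x^*x)^n$. We choose $F$ with $f_1\in\sA_F$ and put $V=\bigoplus_{\gamma\in F}V(\gamma)$ and $d=\sum_{\gamma\in F}d_\gamma$. By \eqref{eq:double} and \eqref{eq:fourier} we have $f_n\in\sA_{F_n}$, where $F_n$ is the set of highest weights occurring in $V^{\otimes n}$. The total mass of $\phi_G$ on $\sM_{F_n}$ is at most $d^{2n}$. H\"older's inequality then gives
\[
 \|f_n\|_{r'}\leq d^{\,n(1-2/r)}\|f_n\|_2\leq d^{\,n(1-2/r)}\,\|\lambda(x)\|^{2n-2}\,\|f_1\|_2.
\]
If $c_{\xi,\xi}$ belongs to $L^r(G_q)$, it follows that
\[
 \limsup_{n}\,\langle\xi,\pi(x^*x)^n\xi\rangle^{1/n}\leq d^{\,1-2/r}\|\lambda(x)\|^2.
\]
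So $\xi$ lies in the spectral subspace of $\pi(x^*x)$ for the interval $[0,d^{\,1-2/r}\|\lambda(x)\|^2]$. These vectors are dense, hence $\|\pi(x)\|^2\leq d^{\,1-2/r}\|\lambda(x)\|^2$. Letting $r$ decrease to $2$ we obtain (1).
\end{proof}

For semisimple Lie groups this characterization comes from \cite{Cowling} and \cite{CHH}, and the spectral radius argument used for the last implication is that of \cite{CHH}.

\end{document}
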